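# Discrete gauging on composite defects and the range of the $\mathcal C$-theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Nishioka and Shimamori conjectured that the sphere free energy of the lowest stratum of a composite defect obeys a $\mathcal C$-theorem in every dimension. We show that the conjecture is false for five-dimensional sub-defects. The counterexample is a relevant deformation of a $\mathbb Z_k$ gauging of Seiberg's $E_3$ theory. Its vacuum is stable and weakly coupled, and $\mathcal C_{\rm IR}-\mathcal C_{\rm UV}$ grows like $\log k$. The same flow disproves the five-dimensional $F$-theorem and the $\mathcal C$-theorem conjecture for a single defect. We also extend the entropic proof for single defects to composite ones of sub-defect dimension at most four. Five is therefore the first dimension in which the conjecture fails.

## 1 Introduction

Extended objects in a conformal field theory (CFT) can undergo renormalization group (RG) flows while the bulk stays critical. Defects can also be nested. A composite defect is a chain $\mathcal D^{(p_1)}\subset\cdots\subset\mathcal D^{(p_n)}$ of conformal defects of increasing dimension, and a flow can be localized on the smallest one, the sub-defect. Ge, Nishioka and Shimamori [1] constructed such a system in the free $\mathrm O(N)$ model and defined

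$$
\mathcal C=\sin\Big(\frac{\pi p_1}{2}\Big)\log\left|\frac{Z^{(p_1,p_2,\dots,p_n)}}{Z^{(p_2,\dots,p_n)}}\right| , \tag{1.1}
$$

where $Z$ is the sphere partition function with the indicated defects inserted. They conjectured that $\mathcal C_{\rm UV}\ge\mathcal C_{\rm IR}$ for every unitary flow localized on $\mathcal D^{(p_1)}$. They checked this perturbatively and anticipated a proof for $p_1=1,2,4$.

The conjecture contains the single-defect conjecture of [2] and the $F$-theorem conjecture in odd dimensions [3,4]. For a single defect it is known in dimensions one [5], two [6] and four [7]. The strongest result, by Casini, Salazar Landea and Torroba [8,9], covers all dimensions up to four. In five dimensions there is substantial supporting evidence [10–12] and, to our knowledge, no counterexample. Known failures of monotonicity, such as [13], concern interpolating functions and leave the inequality between fixed points intact.

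We obtain two results.

1. **The conjecture is false for $p_1=5$.** We construct Lorentz-invariant flows, triggered by relevant operators and connecting unitary fixed points with unique vacua, for which $\mathcal C_{\rm IR}-\mathcal C_{\rm UV}$ is arbitrarily large. This is our main result.
2. **The conjecture holds for $p_1\le4$,** under the working assumptions of [8,9]. The method is theirs. We remove its use of transverse rotation symmetry, which a composite defect lacks.

The counterexample uses the known fact that gauging a finite group $G$ shifts the free energy by $\log|G|$ [14,15]. If $G$ is spontaneously broken, the two ends of a flow are shifted by different amounts. The mismatch is harmless in three dimensions but has the wrong sign in five. The main task is then to find a stable flow from a five-dimensional CFT that breaks an arbitrarily large finite group.

We do this by soft supersymmetry breaking, following the spurion method of [16,17]. Related five-dimensional deformations were studied in [18–20], and [19] argued from brane webs for a symmetry-broken phase at strong coupling. Our vacuum is weakly coupled. The only strong-coupling input is the standard description of the $E_3$ theory, recalled in section 3.1.

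Section 2 explains the mechanism with a free scalar. Section 3 constructs the counterexample, and section 4 treats $p_1\le4$. Section 5 discusses the consequences, and appendix A derives two formulas used in the text. We write $p=p_1$ throughout.

## 2 A single scalar with a composite defect

### 2.1 Gauging a finite symmetry

Let $p\ge3$ be odd. Suppose that an anomaly-free finite group $G$ acts on degrees of freedom living on the sub-defect and is preserved by a localized flow. We may gauge $G$ on any stratum $X$: the sub-defect, a higher defect, or the bulk. Gauging preserves unitarity and conformal invariance.

**Lemma 1.** *If the flow ends in a vacuum with unbroken subgroup $H$, then*

$$
(\mathcal C_{\rm IR}-\mathcal C_{\rm UV})_{\rm gauged}=(\mathcal C_{\rm IR}-\mathcal C_{\rm UV})_{\rm ungauged}+\sin\Big(\frac{\pi p}{2}\Big)\log\frac{|G|}{|H|}. \tag{2.1}
$$

*Proof.* On $\mathbb S^d$ the stratum $X$ is a simply connected sphere. The only $G$-bundle is the trivial one, with automorphism group $G$, so gauging replaces $Z_{\rm UV}$ by $Z_{\rm UV}/|G|$.

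A vacuum of the gauged theory is an orbit of $|G|/|H|$ vacua of the original one. Its long-distance limit is the gauging of the direct sum of that many copies of the IR defect. Its partition function is

$$
\frac1{|G|}\cdot\frac{|G|}{|H|}\,Z_{\rm IR}=\frac{Z_{\rm IR}}{|H|}.
$$

The denominator in (1.1) is the same at both ends of the flow. Since $p$ is odd, no sub-defect counterterm can change the finite part of $\log|Z|$. ∎

The gauged IR defect has a unique vacuum, because an invariant function on an orbit is constant. If $H$ is trivial and $X$ is the sub-defect, it is simply the original IR defect. If $X$ is a higher stratum, charged operators become endpoints of ambient Wilson lines, so the sub-defect is not a decoupled factor. In that case $\mathcal C_{\rm UV}$ is unchanged and the whole shift appears in $\mathcal C_{\rm IR}$.

### 2.2 A flow on the moduli space

Place a free complex scalar $\chi$ on the sub-defect and gauge $\chi\to e^{2\pi i/k}\chi$ there. Consider the vacuum $\chi=v+\delta\chi$ with $v\ne0$. At short distances it is described by the orbifold CFT. At long distances the invariant operator

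$$
\frac{\chi^k-v^k}{k\,v^{k-1}}=\delta\chi+O(\delta\chi^2/v) \tag{2.2}
$$

scales to $\delta\chi$, and the Wilson lines are screened. The IR fixed point is therefore the ungauged free scalar, and

$$
\mathcal C_{\rm IR}-\mathcal C_{\rm UV}=\sin(\pi p/2)\,\log k . \tag{2.3}
$$

This is positive for $p=5,9,13,\dots$ and every $k\ge2$.

Flows on moduli spaces are commonly included in tests of the $F$-theorem [12]. One could still restrict the conjecture to flows triggered by relevant operators. The next section shows that this restriction does not save it.

## 3 The $E_3$ theory with composite defects

### 3.1 Localized RG flows

We use the following published results.

**(i)** There is a unitary five-dimensional superconformal theory, $E_3$, with a relevant supersymmetric deformation $m_0\propto1/g^2$. Below the scale $m_0$ the deformed theory is $\mathrm{SU}(2)$ gauge theory with two fundamental hypermultiplets [21,22]. Its vacua form a Higgs branch, given by the classical hyperkähler quotient, and a Coulomb branch $a\ge0$ with prepotential

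$$
\mathcal N=2a^2/g^2+c\,a^3,\qquad c>0 .
$$

The partition function $Z_{E_3}$ of the conformal theory on $\mathbb S^5$ is a finite positive number [11].

**(ii)** A flavor current multiplet contains a scalar of dimension 4 and an $\mathrm{SU}(2)_R$ triplet of scalars of dimension 3. The stress tensor multiplet contains a singlet scalar of dimension 3 [23]. Their sources are, respectively, a mass, the auxiliary field $Y$ of a background vector multiplet, and the auxiliary scalar $D$ of the Weyl multiplet [11].

**(iii)** Background superconformal invariance fixes the coupling of $D$ to vector multiplets and hypermultiplets at two-derivative order. By eqs. (2.22) and (2.23) of [24] (see [25] for non-abelian groups),

$$
\mathcal L\supset D\Big(\frac t8-\frac{\mathcal N}2\Big). \tag{3.1}
$$

Here $t$ is the squared norm of the hypermultiplet scalars, normalized like their kinetic term, and the Hessian of $\mathcal N$ is the vector multiplet kinetic matrix.

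Take any unitary ambient system with $p_2\ge6$, for example a free scalar in $d=7$ with a Dirichlet hyperplane. Place the $E_3$ theory on a five-dimensional sub-defect and turn on four relevant couplings there:

- the coupling $m_0$;
- a mass $4M$ for the second flavor;
- $D=8M^2$;
- a source $Y$ of strength $\kappa$, along the third $\mathrm{SU}(2)_R$ axis and the flavor generator that exchanges the two flavors.

We work in the regime

$$
g^2M\ll1,\qquad 0<|\kappa|\ll M^2 .
$$

The deformation preserves Lorentz invariance and a subgroup $\mathrm U(1)_R\subset\mathrm{SU}(2)_R$.

Write the canonically normalized scalars of flavor $f=1,2$ as a complex $2\times2$ matrix $Q_f$. The gauge group acts on the left and $\mathrm{SU}(2)_R$ on the right. Let $\phi^A$ be the canonical adjoint scalar, and let $\Phi=g\phi^A\sigma^A/2$ have eigenvalues $\pm a$. Define

$$
t_f=\operatorname{tr}Q_f^\dagger Q_f,\qquad \mu_f^{Ar}=\tfrac12\operatorname{tr}\big(Q_f^\dagger\sigma^AQ_f\sigma^r\big).
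$$

The low-energy potential is

$$
\begin{aligned}
V={}&\frac{g^2}{2}|\mu_1+\mu_2|^2+a^2t_1+\operatorname{tr}Q_2^\dagger(\Phi+4M)^2Q_2\\
&+\frac{8M^2}{g^2}a^2-M^2(t_1+t_2)+\kappa\big(\operatorname{tr}Q_2^\dagger Q_1\sigma^3+\text{c.c.}\big).
\end{aligned}\tag{3.2}
$$

The first line is supersymmetric. The two terms proportional to $M^2$ in the second line come from (3.1). They have opposite signs, so they lift the Coulomb branch and make the first flavor condense.

### 3.2 Analysis of vacua

**Lemma 2.** *For small nonzero $\kappa/M^2$, the global minima of (3.2) form a single circle modulo gauge transformations. The gauge group is completely Higgsed, and $\mathrm U(1)_R$ rotates the circle.*

*Proof.* **Step 1: the minima at $\kappa=0$.** Put $x_f=|\mu_f|$. Appendix A shows that

$$
4x_f^2=t_f^2+8|\det Q_f|^2,\qquad t_f\le2x_f\le\sqrt3\,t_f . \tag{3.3}
$$

Label the flavors $(l,h)=(1,2)$ if $a\le2M$, and $(l,h)=(2,1)$ otherwise. In either case the supersymmetric mass term of flavor $h$ is at least $4M^2t_h$. Hence

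$$
V\ge\frac{g^2}2(x_l-x_h)^2-M^2t_l+3M^2t_h+\frac{8M^2}{g^2}a^2 .
$$

Completing the square and using $2x_h\le\sqrt3\,t_h$ gives

$$
V+\frac{2M^4}{g^2}\ge\frac{g^2}2\Big(x_l-x_h-\frac{2M^2}{g^2}\Big)^2+M^2(2x_l-t_l)+(3-\sqrt3)M^2t_h+\frac{8M^2}{g^2}a^2 . \tag{3.4}
$$

All four terms on the right are non-negative. They vanish together exactly when

$$
\Phi=0,\qquad Q_2=0,\qquad Q_1=v\,u\eta^\dagger,\qquad v^2=4M^2/g^2, \tag{3.5}
$$

with unit doublets $u$ and $\eta$. These configurations saturate the bound.

A nonzero doublet has trivial stabilizer in $\mathrm{SU}(2)$, so the gauge group is completely Higgsed. Modulo gauge transformations, the minima form a two-sphere with coordinate $n^r=\eta^\dagger\sigma^r\eta$.

**Step 2: stability.** Expand around (3.5). The radial mode of $Q_1$ has mass squared $2M^2$, the complex mode that changes $\det Q_1$ has $4M^2$, and $\phi^A$ has $6M^2$. The terms quadratic in $Q_2$ are

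$$
15M^2t_2+M^2\operatorname{tr}\big[Q_2^\dagger(2uu^\dagger-1)Q_2(2\eta\eta^\dagger-1)\big], \tag{3.6}
$$

with eigenvalues $16M^2$ and $14M^2$. The Hessian is therefore positive transverse to the sphere.

The right side of (3.4) grows at least linearly in $t_1+t_2$, while the $\kappa$ term is bounded by $|\kappa|(t_1+t_2)$. For small $\kappa/M^2$, every global minimum thus lies near the sphere (3.5), and we may eliminate the massive modes perturbatively.

**Step 3: the potential on the sphere.** The $\kappa$ term sources only the components $Q_2=\alpha\,u\eta^\dagger+\beta\,u\eta_\perp^\dagger$, where $\eta_\perp$ is a unit doublet orthogonal to $\eta$. Their potential is

$$
16M^2|\alpha|^2+14M^2|\beta|^2+\kappa v\big(\bar\alpha\,\eta^\dagger\sigma^3\eta+\bar\beta\,\eta^\dagger\sigma^3\eta_\perp+\text{c.c.}\big).
$$

We have $\eta^\dagger\sigma^3\eta=n_3$ and $|\eta^\dagger\sigma^3\eta_\perp|^2=1-n_3^2$. Eliminating $\alpha$ and $\beta$ gives, to order $\kappa^2$,

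$$
U(n)=\text{const}-\frac{\kappa^2v^2}{M^2}\Big(\frac{n_3^2}{16}+\frac{1-n_3^2}{14}\Big)=\text{const}'+\frac{\kappa^2}{28g^2}\,n_3^2 . \tag{3.7}
$$

By $\mathrm U(1)_R$ invariance, $U$ depends only on $n_3$. It is even in $\kappa$ because of the flavor rotation $Q_2\to-Q_2$. Combining this rotation with an $\mathrm{SU}(2)_R$ rotation by $\pi$ about the first axis shows that $U$ is also even in $n_3$.

Higher orders therefore multiply the last term of (3.7) by $1+O(\kappa^2/M^4)$. The minima are exactly the equator $n=(\cos\theta,\sin\theta,0)$. The element $e^{i\omega\sigma^3}\in\mathrm U(1)_R$ rotates $\theta$ by $2\omega$. ∎

### 3.3 Control of corrections

**Near the vacuum.** In terms of $gQ_f$ and $g\phi$, the action has an overall factor $1/g^2$, and all scales in (3.5) are of order $M$. Background superconformal invariance fixes the two-derivative terms, so it forbids additional soft terms enhanced by $m_0$. Loops and higher-dimension operators are then suppressed by $g^2M$. They obey the symmetries used in Step 3, and their dependence on $n$ vanishes at $\kappa=0$, where $\mathrm{SU}(2)_R$ is exact. They change the last term of (3.7) only by a relative amount $O(g^2M)$.

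**At large fields.** With only $m_0$ turned on, supersymmetry makes the energy non-negative and zero exactly on the moduli space. Since $M\ll m_0$, a competing vacuum or a runaway could only lie near that space. There are two branches to check.

- On the Coulomb branch with $a\gg M$, (3.1) gives $V=4M^2\mathcal N(a)$, up to terms of order $M^4a$. This is positive and growing, also for $a\gg m_0$.
- On the Higgs branch, the leading potential is fixed by the hyperkähler potential, Killing vectors and moment maps. These data are not renormalized, so the classical bound (3.4) continues to apply far along the branch.

The circle of Lemma 2 is therefore the true vacuum manifold. Its gauge-invariant order parameter is

$$
\operatorname{tr}Q_1^\dagger Q_1(\sigma^1+i\sigma^2)\simeq v^2e^{i\theta}.
$$

### 3.4 Violation of the conjecture

All bosons except the Goldstone mode $\theta$ are massive, and no gauge field survives. Some of the seven Dirac fermions may remain massless, but all interactions among the massless fields are irrelevant. The IR fixed point $B$ is thus one free real scalar together with at most seven free Dirac fermions. Each of these fields has $\log Z_{\mathbb S^5}>0$ [3], so $Z_B>1$ whatever the number of fermions.

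Let $k$ be odd and let $G=\mathbb Z_k\subset\mathrm U(1)_R$. This group acts freely on the circle of vacua, so $H$ is trivial.

The group is also anomaly-free. Its anomalies are classified by the reduced bordism group $\widetilde\Omega_6^{\rm Spin}(B\mathbb Z_k)$. For odd $k$ the Atiyah–Hirzebruch spectral sequence has entries only in odd total degree, so this group vanishes. Lemma 1 now gives our main result.

> **Theorem 1.** Gauge $\mathbb Z_k\subset\mathrm U(1)_R$ on any stratum, with $k$ odd, and apply the relevant deformation of section 3.1. In every vacuum,
> $$\mathcal C_{\rm IR}-\mathcal C_{\rm UV}=\log k+\log Z_B-\log Z_{E_3}. \tag{3.8}$$
> This is positive for $k\ge Z_{E_3}$ and unbounded as $k\to\infty$.

The deformation and the local dynamics do not depend on $k$, so large $k$ does not affect the approximations of section 3.3. All vacua are related by $\mathrm U(1)_R$, so no special choice has been made.

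The compactness of $\theta$ does not alter the conclusion. Let $f\sim v$ be its decay constant. At distances $r\gg(k/f)^{2/3}$ the fluctuations $\delta\theta\sim(f^2r^3)^{-1/2}$ are much smaller than the period $2\pi/k$. The scaling limit is then the non-compact scalar, as in (2.2).

One might instead define $\mathcal C_{\rm IR}$ from the deformed theory on a sphere of radius $R\to\infty$. The Goldstone zero mode then makes $Z\propto fR^{3/2}$ after local terms are removed. With this definition $\mathcal C_{\rm IR}=+\infty$, and the inequality fails again.

## 4 A $\mathcal C$-theorem in composite defect CFTs

We now show that no counterexample exists for $p\le4$. Use Lorentzian coordinates $(x^\alpha,y^a)$, with the sub-defect at $y=0$ and every stratum a linear subspace containing it. Let $\sigma$ be the UV vacuum, $\rho$ the vacuum of the flow, and $\Lambda$ the mass scale of the flow.

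Following [8,9], we compare the states on the light cone $x^0=r$, whose tip lies on the sub-defect. Let $S[\gamma]$ be the relative entropy of $\rho$ with respect to $\sigma$ below the cut $r=\gamma(\hat n)$. Write $S(R)$ for the cut $\gamma=R$. We take the following inputs from that framework.

**(A)** $S(R)$ is finite and tends to zero as $R\to0$. For $p=3,4$ this may require subtracting a divergent term proportional to $R^{p-2}$.

**(B)** For $p\ge2$, the Hessian $W(\hat n,\hat n')$ of $S$ with respect to $1/\gamma$ is a pointwise non-negative kernel. This is eq. (3.14) and section 5.1 of [9]. It combines strong subadditivity, the Markov property of $\sigma$ and the quantum null energy condition. The symmetries it needs are a boost and a conformal map from a null plane to the cone. Both lie in the conformal group of the sub-defect, which preserves every stratum.

**(C)** At long distances the flow approaches the IR defect with power-law corrections. The entanglement entropy of a large centered ball equals that of the IR defect, up to local terms $R^{p-2},R^{p-4},\dots$ and terms that vanish as $R\to\infty$.

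> **Theorem 2.** Under (A)–(C), $\mathcal C_{\rm UV}\ge\mathcal C_{\rm IR}$ for every composite defect with $p_1\le4$.

### 4.1 The universal term

Let $L$ be the universal coefficient of $\log|Z_{\rm UV}/Z_{\rm IR}|$. It is the constant term for odd $p$ and the coefficient of $\log R$ for even $p$. For even $p$, (1.1) is understood by dimensional continuation. The conjecture then says that $L\ge0$ for $p=1,2$ and $L\le0$ for $p=3,4$.

Write $S=\Delta\langle K\rangle-\Delta S_{\rm EE}$, where $K$ is the modular Hamiltonian of $\sigma$. Lorentz invariance along the sub-defect gives $\Delta\langle T_{\alpha\beta}\rangle=h(y)\eta_{\alpha\beta}$. Appendix A shows, without transverse rotation symmetry, that

$$
\Delta\langle K\rangle=-\frac{c_p}{R}\int d^{d-p}y\;h(y)\Big[(R^2-y^2)_+^{\frac{p+1}2}-R^{p+1}\Big],\qquad c_p>0 . \tag{4.1}
$$

At large $|y|$, $h$ approaches the difference $h_\infty$ of the two fixed-point values, which is homogeneous of degree $-d$. Split

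$$
h=h_\infty\mathbf 1_{|y|>1/\Lambda}+h_c .
$$

The first part gives the difference of the IR and UV modular energies with cutoff $1/\Lambda$, with the $R^p$ term subtracted.

By (C), $h_c$ decays like $|y|^{-d-\delta}$ for some $\delta>0$. Its moments of order $2j\le p$ therefore converge at infinity. Taylor expanding the bracket in (4.1) shows that $h_c$ contributes only powers $R^{p-2j}$ with $j\ge1$, plus a remainder that vanishes at large $R$.

At a fixed point, the universal terms obey $S_{\rm EE}-\langle K\rangle=\log Z$ [2,26]. This follows from the conformal map of the ball to a thermal state on the sphere. The map sends every stratum to a great sphere, so the relation also holds for composite defects. Combining these facts with (C),

$$
S(R)=\sum_{1\le j\le p/2}s_jR^{p-2j}+o(1)+\begin{cases}L,&p\text{ odd},\\ L\log R,&p\text{ even}.\end{cases} \tag{4.2}
$$

### 4.2 The inequality

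For $p=1,2$, positivity of relative entropy and (4.2) give $L\ge0$.

For $p=3,4$, consider the cuts $1/\gamma=w^0-\vec w\cdot\hat n_\parallel$, where $w$ is a timelike vector along the sub-defect. These are boosted spheres of radius $R=((w^0)^2-\vec w^{\,2})^{-1/2}$, so $S[\gamma]=S(R)$. Applying the wave operator in $w$ gives

$$
R^3\big[RS''-(p-3)S'\big]=(\partial_{w^0}^2-\nabla_{\vec w}^2)S=\iint W(\hat n,\hat n')\,(1-\hat n_\parallel\cdot\hat n'_\parallel)\ge0 . \tag{4.3}
$$

This is the inequality of [9], now for a composite defect. It says that $S$ is convex in $R^{p-2}$.

Since $S(0)=0$, the ratio $S/R^{p-2}$ is non-decreasing. Its limit is $s_1$, so $S(R)\le s_1R^{p-2}$ for all $R$. Comparing with (4.2) gives $L\le0$. ∎

## 5 Summary and discussion

The sub-defect $\mathcal C$-theorem proposed in [1] holds through dimension four and fails in dimension five. The positive statement rests on (A)–(C). The counterexample rests on the standard facts (i)–(iii) and an expansion in the small parameters $g^2M$ and $\kappa/M^2$.

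Theorem 1 has two further consequences. With a single defect stratum, it disproves the conjecture of [2] for five-dimensional defects. With no ambient system, it disproves the five-dimensional $F$-theorem of [3], and hence the generalized $F$-theorem of [4] in that dimension. It does not conflict with the particular flows checked in [10–12].

The dimension dependence has a simple origin. Gauging a broken symmetry always lowers $L$. The conjecture asks for $L\le0$ in three dimensions and $L\ge0$ in five. For $p=5,9,\dots$, it would therefore forbid any flow that spontaneously breaks a large enough anomaly-free finite group.

A five-dimensional theorem must either exclude such gaugings or use a different quantity. Requiring $\mathcal C_{\rm UV}>0$ is not enough, since gauging on a higher stratum leaves $\mathcal C_{\rm UV}$ unchanged. We have not decided the restricted conjecture, nor the cases $p=6,7,8$.

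## A Some useful formulas

**The moment map.** Both $|\mu|$ and $t$ are invariant under left and right multiplication of $Q$ by unitary matrices. We may thus take $Q=\mathrm{diag}(q_1,q_2)$ with $q_i\ge0$. The nonzero components are then

$$
\mu^{33}=\tfrac12(q_1^2+q_2^2),\qquad \mu^{11}=\mu^{22}=q_1q_2 .
$$

Together with $q_1q_2\le t/2$, this gives (3.3).

**The modular energy.** The operator $K$ is the flux through the cone of $T^{\mu\nu}\zeta_\nu$, where

$$
\zeta=\frac\pi R\big[(R^2-s^2-r^2)\partial_s-2sr\,\partial_r\big],\qquad s=x^0-R .
$$

The perturbation changes the stress tensor by a term proportional to $\eta_{\alpha\beta}\delta(y)$, which has no flux through the cone. We may therefore use the stress tensor of the flow, including its parts localized on the strata.

Set $\tau_{\mu\nu}=\Delta\langle T_{\mu\nu}\rangle$. Its trace is supported on the sub-defect:

$$
p\,h+\tau_{aa}=\vartheta\,\delta(y).
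$$

Its divergence is normal to the strata, while $\zeta$ and $y^a\partial_a$ are tangent to all of them.

Let $b_{p-1}$ be the volume of the unit $(p-1)$-ball, and put $c_p=2\pi b_{p-1}/(p+1)$. Since $\tau_{00}=-h$, the flux through the ball $s=0$ is

$$
-\frac{c_p}{R}\int d^{d-p}y\;h(y)\,(R^2-y^2)_+^{\frac{p+1}2}.
$$

By Gauss's theorem, the flux through the cone exceeds this by

$$
\vartheta\int_{-R}^0ds\;b_{p-1}(R+s)^{p-1}\,\frac{2\pi|s|}{R}=\frac{c_p\,\vartheta}{p}R^p .
$$

As a check on the sign, a pure tension $h=\delta(y)$, $\vartheta=p$ gives zero flux through the cone.

Finally, $\partial_a(\tau_{ab}y_b)=\tau_{aa}$ and $\tau=O(|y|^{-d})$ imply $\int\tau_{aa}=0$. Hence $\vartheta=p\int h$, which gives (4.1).
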